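\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,array}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathscr O}
\newcommand{\A}{\mathscr A}
\newcommand{\F}{\mathscr F}
\newcommand{\KV}{\mathscr K_V}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Simple Singularities of Frontals}
\author{Claude}
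\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple frontal germs $(\C^n,0)\to(\C^{n+1},0)$ of corank one, up to $\A$-equivalence, in every dimension $n\geq2$.
Apart from one series of surfaces, the unstable ones form seven families, indexed by boundary singularities truncated along the boundary.
For surfaces we remove the hypothesis on the corank and obtain the complete frontal counterpart of Mond's list.
It contains an analogue of the series $H_k$ and exactly four germs of corank two.
\end{abstract}

\maketitle

\section{Introduction}
A holomorphic germ $f\colon(\C^n,0)\to(\C^{n+1},0)$ is a frontal if the tangent hyperplane of its image extends holomorphically across the singular points. Equivalently, $f$ lifts to an integral map $\tilde f$ into $PT^*\C^{n+1}$. It is a wavefront if $\tilde f$ is an immersion. The subject of this paper is the class of simple frontals, those which can be deformed, as frontals, into only finitely many $\A$-classes.

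Two classical lists serve as models. Arnold showed that the simple stable wavefronts are those of types $A$, $D$ and $E$ (see \cite{AGV}). Mond \cite{Mond} showed that the simple germs from the plane to $3$-space are, besides the stable ones, $S_k$, $B_k$, $C_k$, $F_4$ and $H_k$; the corank one germs in the next dimension were treated by Houston and Kirk \cite{HK}. Frontals fall outside both theories, since their lifts may be singular and their singular sets are hypersurfaces.

The classification problem for frontals was taken up by Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha \cite{MNO}, whose deformation theory \cite{MNO2} builds on that of Ishikawa \cite{Ishikawa}. They attached a frontal to each of Mond's germs of fold type, that is, to all but $H_k$. Recognition criteria for these frontals are due to Saji \cite{Saji} and Hiramatsu \cite{Hiramatsu}, and the latter also proves that they are simple. Unstable wavefronts of corank one appear as discriminants in the classifications of Arnold \cite{Arnold76}, Goryunov \cite{Goryunov} and Marar and Tari \cite{MT}, and we do not claim the wavefronts in our lists as new. Stable Lagrangian projections of the open Whitney umbrella were studied by Bogaevski and Ishikawa \cite{BI}. Here we solve the problem for monogerms of corank one in all dimensions $n\geq2$, and for monogerms of surfaces in any corank.

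In Section 3, we attach to a corank one frontal its type $(m,k)$, formed by the multiplicities of $f$ and $\tilde f$. We write every such frontal as a section of a polynomial model, in the manner of Damon \cite{Damon91}. The models are built from the integrals used by Givental \cite{Givental} and Ishikawa for open swallowtails and umbrellas. Our main tool is an explicit set of generators of their liftable vector fields.

In Section 4, we prove the classification in corank one (Theorem \ref{thm:A}). Unstable simple germs occur only when $k\leq2$ or the type is $(3,3)$ or $(4,3)$. They are governed by a function $g(u,z)$ on a manifold with boundary $u=0$, taken modulo a power $u^N$ which depends on the family. When $N=2$ or $3$, the truncation produces simple germs that have no counterpart among Arnold's simple boundary singularities.

Finally, in Section 5 we list all simple frontal surfaces (Theorem \ref{thm:B}). Those which are neither folds nor wavefronts are a germ of multiplicity three, a series $\check H_j$ of multiplicity four, and the three corank two germs
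\[
(x^2+y^3,\ y^2,\ x^3+y^5),\qquad(x^2+y^3,\ y^2,\ x^3+y^7),\qquad(x^2+y^3,\ y^2,\ x^3).
\]
The theory of \cite{Ishikawa,MNO2} does not apply when $d\tilde f(0)=0$. We show by a separate argument that no such surface is simple.

\section{Preliminaries}
All germs are holomorphic monogerms, all frontals are generically immersive, and $n\geq2$. Our notation for $\A$-equivalence is that of \cite{MN}. After a linear change of coordinates, a frontal and its \textbf{Nash lift} can be written as
\[
f=(X_1,\dots,X_n,W),\qquad dW=\textstyle\sum\nu_i\,dX_i,\qquad\nu(0)=0,\qquad\tilde f=(f,\nu).
\]
We write $\Delta$ for the Jacobian determinant of $X=(X_1,\dots,X_n)$. In a family of frontals, the lifts are required to depend holomorphically on the parameters. As in \cite{MNO,MNO2}, $\F(f)$ is the set of velocities of such families and, when $\tilde f$ has corank at most $1$, the \textbf{frontal codimension} of $f$ is $\dim\F(f)/T\A_ef$.

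\begin{definition}
A frontal $f$ is \textbf{simple} if, for some $l$, the frontals whose lifts have their $l$-jet in some neighbourhood of $j^l\tilde f(0)$ form finitely many $\A$-classes.
\end{definition}

Simplicity is an open condition. To prove that $f$ is not simple, we may therefore replace it by arbitrarily small perturbations, and do so repeatedly.

The \textbf{generating function} of $\xi\in\theta(f)$ is $\langle\xi\rangle=\xi_{n+1}-\sum\nu_i\xi_i$ (see \cite{Ishikawa}). The generating functions of the elements of $T\A_ef$ form the $\OO_{n+1}$-module
\[
T(f)=f^*\OO_{n+1}\{1,\nu_1,\dots,\nu_n\}\subseteq\OO_n.
\]
We shall often use the following condition:
\begin{equation}\tag{$*$}
\tilde f\text{ is an immersion outside a set of codimension }2.
\end{equation}

\begin{lemma}\label{lem:gen}
Assume $(*)$. An infinitesimal integral deformation of $\tilde f$ with zero generating function has the form $d\tilde f(\zeta)$ with $\zeta\in\theta_n$, and the same holds with parameters. In particular, if $\xi\in\F(f)$ and $\langle\xi\rangle\in T(f)$, then $\xi\in T\A_ef$.
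\end{lemma}

\begin{proof}
Linearising $dW=\sum\nu_i\,dX_i$ gives $d\langle\xi\rangle=\sum(\dot\nu_i\,dX_i-\dot X_i\,d\nu_i)$. If this vanishes, $(\dot X,\dot\nu)$ is symplectically orthogonal to the image of $d(X,\nu)$. Outside a set of codimension $2$ this image is Lagrangian, so it contains $(\dot X,\dot\nu)$. This defines $\zeta$, which extends by Hartogs' theorem.
\end{proof}

\begin{lemma}\label{lem:open}
Let $f_t$, $t\in(\C^a,0)$, be a family of frontal germs with $f_0$ simple. For almost all small $t$, we have $\langle\p f_t/\p t_i\rangle\in T(f_t)+\mm^l$ for all $i$ and $l$. If $f_t$ is finite, then $\langle\p f_t/\p t_i\rangle\in T(f_t)$.
\end{lemma}

\begin{proof}
For each $l$, the jets $j^lf_t$ lie in finitely many orbits, which are locally closed algebraic submanifolds. Outside a set of measure zero, $t\mapsto j^lf_t$ stays locally in one orbit and so is tangent to it. The last statement follows from Krull's intersection theorem.
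\end{proof}

\begin{corollary}
Every simple frontal is finite.
\end{corollary}

\begin{proof}
Otherwise the components of $f$ lie in a prime $\mathfrak p\neq\mm$, and $\Delta\in\mathfrak p$. For every $h\in\mm^2$, the germ $f_h=(X,W+\Delta^2h)$ is a frontal with components in $\mathfrak p$. Choose $l$ with $\Delta^2\notin\mathfrak p^l\OO_{\mathfrak p}$. In $\OO_n/\mathfrak p^l$, the image of $\Delta^2\mm^2$ has infinite dimension, while the dimension of the image of $T(f_h)$ is bounded independently of $h$. Letting $h$ range over a large enough space contradicts Lemma \ref{lem:open}.
\end{proof}

\section{Frontal map-germs of corank 1}
A finite frontal of corank $1$ has a prenormal form $f(x,y)=(x,p,q)$ with $q_y=\mu p_y$, in which $p$, $\mu$ and $q(x,0)$ can be varied freely. Its \textbf{type} is the pair
\[
m=\ord p(0,y)\geq2,\qquad k=\min\{m,\ord\mu(0,y)\}.
\]
These are the multiplicities of $f$ and $\tilde f$, and the wavefronts are the germs with $k=1$.

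Let $\Sigma_{i,j}$ be the subspace of the source defined by $\p_y^ap=0$ for $1\leq a<i$ and $\p_y^b\mu=0$ for $1\leq b<j$, where $i\geq2$. It does not depend on the coordinates. Indeed, $(p_y)$ and $(p_y,\mu_y)$ are the ramification ideals of $f$ and $\tilde f$, and the kernel field $\p_y$ is determined modulo $p_y$ up to a unit.

\subsection{The models and their liftable vector fields}
For $1\leq k\leq m$, set
\begin{gather*}
P=y^m+u_2y^{m-2}+\dots+u_m,\qquad
M=\begin{cases}y^{k-1}+v_1y^{k-2}+\dots+v_{k-1}&\text{if }k<m,\\ v_2y^{m-2}+\dots+v_m&\text{if }k=m,\end{cases}\\
G=Z+\textstyle\int PM.
\end{gather*}
Integrals run from $0$ to $y$, and primes denote derivatives in $y$. Let $\BB=\BB_{m,k}$ be the space $\C^{m+k-1}$ with coordinates $(u,v,Z)$. We refer to the coordinates other than $u_m$ and $Z$ as \textbf{parameters}. Together with $y$, they are coordinates on the manifold $S=\{P=G=0\}$.

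The projection $\Phi=\Phi_{m,k}\colon S\to\BB$ is a frontal of type $(m,k)$, with $p_y=P'$ and $\mu_y=M$. It is generically one-to-one, since the values of $G$ at two roots $y_1,y_2$ of $P$ satisfy $\p_{u_m}(G(y_1)-G(y_2))=\int_{y_2}^{y_1}M\not\equiv0$. Thus $\Phi$ is the normalisation of its image $V$. The generating function of $\xi\in\theta_\BB$ is $\xi G|_S$, so the vector fields tangent to $V$ form the module
\[
\Lift=\{\xi\in\theta_\BB:\xi G\in(P,G)\}.
\]

In the ring $R=\OO_\BB[y]$, consider the subring $K=\{a:a'\in(P,M)\}$, which contains the ideal $J=P\cdot(P,M)$. Define $J_0\subseteq J$ by $J_0=R\,PM$ if $k<m$, and $J_0=\OO_\BB\,PM+R\,P^2$ if $k=m$.

\begin{proposition}\label{prop:lift}
\begin{enumerate}
\item For each $a\in K$ there is a unique $\xi_a\in\theta_\BB$ with $a-\xi_aG\in J_0$.
\item $\Lift$ is generated by the fields $\xi_a$, where $a$ runs through the products $G\,\p G/\p b$ for the coordinates $b$ of $\BB$, and through
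\[
y^jP^2\ \ (0\leq j\leq k-2)\ \text{ if }k<m,\qquad y^jPM\ \ (1\leq j\leq m-1)\ \text{ if }k=m.
\]
\item The sequence $0\to\Lift\to\theta_\BB\to\OO_S\xrightarrow{\p_y}\OO_S/(P',M)\to0$ is exact.
\end{enumerate}
\end{proposition}

\begin{proof}
The polynomials $\xi G$ are those with derivative $\alpha M+\beta P$, where $\deg\alpha\leq m-2$ and $\deg\beta\leq k-2$; here $\alpha=\xi P$ and $\beta=\xi M$. Let $a\in K$. If $k<m$, we first replace $a$ by its remainder modulo $PM$. Write $a'=\alpha M+\beta P$ with $\deg\alpha<m$, and subtract an element of $\OO_\BB PM$ to get $\deg\alpha\leq m-2$. If $k<m$, the bound on $\deg\beta$ is now automatic. If $k=m$, we reach it by subtracting some $cP^2$, which changes $\beta$ by $c'P+2cP'$.

If $\xi G\in J_0$, comparing degrees gives $\xi G=cPM$ with $c\in\OO_\BB$. Then $\xi P\equiv cP'$ modulo $P$, so $c=0$ and $\xi=0$. This proves (1).

For (2), we claim that $K\cap(P,G)=GK+J$. This is clear if $k=1$. If $k\geq2$ and $a=\alpha P+\beta G\in K$, then $\alpha P'+\beta'G=0$ in the regular ring $R/(P,M)$, where $P',G$ is a regular sequence. Hence $\beta'\equiv cP'$ and $\alpha\equiv-cG$ for some $c\in R$, and
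\[
a=(\alpha+cG)P+(\beta-cP)G\in J+GK.
\]
The opposite inclusion is clear. By (1) and polynomial division, the listed elements generate $(GK+J)/J_0$.

For (3), note that $\OO_S=R/(P,G)$. If $a'\equiv cP'+eG$ modulo $(P,M)$, then $a-cP-G\int e$ lies in $K$. By (1), $a$ agrees on $S$ with some $\xi G$.
\end{proof}

We give $y$ weight $1$ and $u_i$ weight $i$. If $k<m$, then $v_i$ has weight $i$. If $k=m$, we may choose any integer $\omega\geq1$ and give $v_i$ weight $\omega+i-2$. The generators of $\Lift$ then have weights
\begin{equation}\label{eq:weights}
\begin{aligned}
&0;\quad m-k,\dots,m-2;\quad k,\dots,k+m-2;\quad m+1,\dots,m+k-1&&(k<m),\\
&0;\quad0,\dots,m-2;\quad m+\omega-1,\dots,2m+\omega-3;\quad m+1,\dots,2m-1&&(k=m).
\end{aligned}
\end{equation}
The part of weight $0$ is spanned by the Euler field $E$ and, if $k=m$, by $E'=Z\p_Z+\sum v_i\p_{v_i}$.

\subsection{Frontals as sections of the models}
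Let $\psi\colon(\BB\times\C^r,0)\to(\C^s,0)$ be a submersion with respect to the parameters, and let $z$ denote the coordinates on $\C^r$. Restricting $\Phi\times\mathrm{id}$ over $\psi^{-1}(0)$ gives a frontal $f_\psi$ of type $(m,k)$ and dimension
\[
n=m+k-2+r-s.
\]
The pull-back of $\Phi$ by any transverse germ $\gamma\colon(\C^{n+1},0)\to(\BB,0)$ has this form, with $\psi^{-1}(0)$ the graph of $\gamma$. If $\p_z\psi(0)\neq0$, we can eliminate one variable and one equation. We may thus assume that $\psi$ is \textbf{minimal}, meaning that $\p_z\psi(0)=0$.

\begin{proposition}\label{prop:induce}
Every frontal $f$ of type $(m,k)$ is $\A$-equivalent to the pull-back of $\Phi_{m,k}$ by some $\gamma$, and its frontal unfoldings are induced by unfoldings of $\gamma$. The $l$-jet of $\gamma$ is determined by a jet of $\tilde f$ whose order depends only on $l$ and $m$.
\end{proposition}

\begin{proof}
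By the versality theorem for $A_{m-1}$, we may assume that $p=y^m+\sum_{i=2}^{m-1}u_i(x)y^{m-i}$. The module $\mathcal R=\{h:p_y\mid h_y\}$ over $\C\{x,p\}$ satisfies $\mathcal R/(x)\mathcal R=\C+y^m\C\{y\}$. It is therefore freely generated by $1$ and the functions $\int y^jp_y$ with $1\leq j<m$. Up to constant factors, these are the restrictions of $\int y^{j-1}P$ to $P=0$. Expanding $q$ in this basis exhibits $f$ as a pull-back of $\Phi_{m,m}$, where the $v_i$ are functions of $(x,p)$. Once the $m$-th root of $p(0,y)$ is chosen, both steps have unique solutions, which are found order by order. They apply equally to unfoldings.

If $k=m$ we are done. Otherwise, the base point lies on the connected manifold $L\subset\BB_{m,m}$ where $P=y^m$, $Z=0$ and $\ord M=k-1$. At a point of $L$, the polynomial field attached to $y^jPM$ fixes $P$ and $Z$, and changes $M$ by a polynomial of order $k-2+j$, for $1\leq j\leq m-k$. These fields span the tangent space of $L$. Hence $V$ and its normalisation are trivial along $L$. The transverse slice at $M=y^{k-1}$ is $\Phi_{m,k}$, and we compose with the projection onto it.
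\end{proof}

For $f_\psi$, the space $\Sigma_{m,k}$ is isomorphic to $\{\psi(0,z)=0\}$. For minimal $\psi$, the numbers $r$ and $s$ are thus invariants of the frontal. In particular, $f$ is a trivial unfolding of $\Phi_{m,k}$ if and only if the $m+k-2$ equations of $\Sigma_{m,k}$ have independent differentials.

Two germs $\psi$ are \textbf{$\KV$-equivalent} if their zero sets correspond under a diffeomorphism preserving $V\times\C^r$. Such a diffeomorphism lifts to the normalisation, so the frontals are then $\A$-equivalent. Writing $\OO=\OO_{\BB\times\C^r}$, we set
\[
T\psi=(\psi)\OO^s+\OO\{\xi\psi:\xi\in\Lift\}+\OO\{\p\psi/\p z_i\},\qquad\NN(\psi)=\OO^s/T\psi.
\]
We use two standard consequences of Nakayama's lemma and the Thom--Levine method (see \cite{Damon87,MN}):
\begin{itemize}
\item if $\dim\NN(\psi)=c<\infty$, then $\psi$ is $(c+1)$-determined;
\item the members of a path $\psi_t$ are equivalent if $\dot\psi_t\in T\psi_t$ for all $t$ and $\dim\NN(\psi_t)$ is finite and constant.
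\end{itemize}

\begin{lemma}\label{lem:normal}
If $f=f_\psi$ satisfies $(*)$, taking generating functions embeds $\NN(\psi)$ in $\OO_n/T(f)$, and $\NN(\psi)\cong\F(f)/T\A_ef$.
\end{lemma}

\begin{proof}
By $(*)$, $\psi$ is a regular sequence on the last two modules in Proposition \ref{prop:lift}(3), extended by the variables $z$. The sequence therefore stays exact modulo $(\psi)$. The fields tangent to $\psi^{-1}(0)$ map onto $T(f)$, so $\NN(\psi)\cong\{h:h_y\in(p_y,\mu_y)\}/T(f)$. The generating function $h$ of a deformation in prenormal form satisfies $h_y=\dot\mu p_y-\dot p\mu_y$. Now apply Lemma \ref{lem:gen}.
\end{proof}

In particular, the germs with $s=0$ have codimension $0$. We refer to them as the \textbf{stable} germs.

\subsection{A criterion for the existence of moduli}
Let $x'$ consist of $s$ parameters. Let $x''$ consist of the other coordinates of $\BB$ and at most one variable $z$, to which we give a weight. Consider the germs $\psi=x'-\chi(x'')$ in which all terms of $\chi_i$ have weight at least $\wt x_i'$. The \textbf{excess} of a monomial in the $i$-th component is its weight minus $\wt x'_i$.

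Let $a(e)$ be the number of monomials, in all components, with excess in $[0,e]$. Consider also the products of a monomial in $x''$ with $\p_z$ or with a generator of $\Lift$. Let $b(e)$ be the number of these with weight in $[0,e]$, \emph{where $E$ is counted as having weight $1$}. If $z$ is present, we assume that it has the least weight in $x''$, that it occurs in a monomial of excess $0$, and that no excess lies strictly between $0$ and $1$.

\begin{lemma}\label{lem:count}
If $a(e)>b(e)$ for some $e$, none of these frontals $f_\psi$ is simple. If $s=1$, this remains true when $\chi$ depends on further variables of weight $\frac12\wt x'$.
\end{lemma}

\begin{proof}
Perturb $\chi$ by all admissible monomials up to a high degree. The general member satisfies $(*)$, since the family has no base points outside $x''=0$. If $f_\psi$ is simple, Lemmas \ref{lem:open} and \ref{lem:normal} show that, for a general member, all monomials with excess in $[0,e]$ vanish in $\NN(\psi)$. A general $\chi$ is Morse in the further variables, and eliminating them does not change $\NN(\psi)$.

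Now restrict to the graph $\psi=0$. A field of weight $j$ sends $\psi$ to terms of excess at least $j$. The Euler field, extended to $z$, kills the terms of excess $0$ and so produces excess at least $1$. The only product of negative weight is $\p_z$. It produces a non-zero term of negative excess, so it cannot contribute. Hence the elements of $T\psi$ of non-negative excess span at most $b(e)$ dimensions modulo excess greater than $e$, which is a contradiction.
\end{proof}

\section{Simple frontals of corank 1}
Each row of Table \ref{tab:cores} gives a type, a linear form $\psi_0$ of weight $d$ on $\BB$, a coordinate $u$ of weight $w$, and a number $N$. When $k=m$ we take $\omega=d$. We set $u^\infty=0$.

\begin{table}[ht]
\centering
$\begin{array}{c|l|c|c|c|l}
\text{Row}&\text{Type}&\psi_0&u&(d,w)&N\\\hline\hline
1&(m,1),\ m\geq3&u_2&u_3&(2,3)&1\\
2&(m,1),\ m\geq4&u_3&u_2&(3,2)&(m+2)/2\text{ if $m$ is even, }\infty\text{ if $m$ is odd}\\
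3&(2,2)&v_2&u_2&(1,2)&\infty\\
4&(m,2),\ m\geq3&v_1&u_2&(1,2)&(m-1)/2\text{ if $m$ is odd, }\infty\text{ if $m$ is even}\\
5&(4,3)&v_1&u_2&(1,2)&3\\
6&(3,3)&v_2+u_2&u_3&(2,3)&2\\
7&(3,3)&v_2+u_3&u_2&(3,2)&\infty
\end{array}$
\medskip
\caption{The seven families.}\label{tab:cores}
\end{table}

\begin{table}[ht]
\centering
$\begin{array}{l|l|l|c}
\text{Name}&g(u,z)&\text{Conditions}&\text{Codimension}\\\hline\hline
A_j,D_j,E_j&u+g_0(z)&g_0\text{ simple, with Milnor number }j&j\\
B_j&u^j&2\leq j\leq N&j\\
C_j&z_1^j+uz_1&j\geq3,\ N\geq2&j\\
F_4&z_1^3+u^2&N\geq3&4\\
C_{a,b}&z_1^a+uz_1^b&2\leq b<a,\ N=2&a+b-1\\
F_5&z_1^3+u^2z_1&N=3&5\\
F_6&z_1^3+u^3&N=3&6
\end{array}$
\medskip
\caption{The functions $g$. The squares of the unused variables $z_i$ are to be added. The term $u$ is omitted if $N=1$, and $A_1$ means $g_0=0$ if $r=0$.}\label{tab:g}
\end{table}

The surfaces of type $(4,2)$ with $p_{xy}(0)\neq0$, that is, with smooth singular curve, will be called \textbf{exceptional}. In Section 5 we show that the simple ones form a single series $\check H_j$. This section deals with all the other germs.

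\begin{theorem}\label{thm:A}
A non-exceptional frontal $f\colon(\C^n,0)\to(\C^{n+1},0)$ of corank $1$, with $n\geq2$, is simple if and only if it is $\A$-equivalent to one of the following:
\begin{enumerate}
\item a trivial unfolding of $\Phi_{m,k}$, with $m+k-2\leq n$;
\item $f_\psi$ with $\psi=\psi_0+g(u,z_1,\dots,z_r)$ and $r=n+3-m-k$, where $\psi_0$ is taken from Table \ref{tab:cores} and $g$ from Table \ref{tab:g}, and where only the functions $B_j$ are allowed in rows $2$ and $7$.
\end{enumerate}
These germs are pairwise inequivalent, and Table \ref{tab:g} gives the frontal codimension of those in (2).
\end{theorem}

We first exclude the germs that do not belong to one of the seven families. We then reduce each family to the study of $g$, and finally determine the nearby germs.

\subsection{Germs with moduli}
We say that a minimal $\psi$ with $s=1$ \textbf{belongs to a row} of Table \ref{tab:cores} if it equals $\psi_0$ plus terms of weight greater than $d$, up to a constant factor and the flows of $E$ and $E'$. Here the variables $z$ are given a weight greater than $d$. By the Hessian of $\psi$ we mean that of $\psi(0,z)$ at $0$.

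\begin{proposition}\label{prop:fence}
Let $\psi$ be minimal with $s\geq1$. If $f_\psi$ is simple and not exceptional, then $s=1$ and $\psi$ belongs to a row of Table \ref{tab:cores}. In rows $2$ and $7$, its Hessian is non-degenerate.
\end{proposition}

\begin{table}[ht]
\centering\footnotesize
$\begin{array}{c|l|l|c|l|c|l|l}
&\text{Type}&\text{Condition}&x'&\text{Weights}&e&\text{Monomials}&\text{Fields}\\\hline\hline
\mathrm a&k=1&\text{no }u_2,u_3&u_4&&0&u_2^2&\text{none}\\
\mathrm b&k=1&\text{no }u_2\text{, degenerate}&u_3&\wt z=1&0&u_2z,z^3&z\p_z\\
\mathrm c&2\leq k<m&\text{no }v_1&u_2&&0&v_1^2&\text{none}\\
\mathrm d&k=m\geq4&&v_2&\omega=2&2&u_2,u_3,v_3,u_4,v_4,u_2^2&E,E',u_2E',\xi_1,\xi_2\\
\mathrm e&(3,3)&\text{no }v_2&u_2&\omega=1&0&v_3,v_2^2&E'\\
\mathrm f&(3,3)&\text{no }u_2,u_3&v_2&\omega=4&2&u_2^2,u_2u_3,v_3,u_2^3,u_3^2&E,E',u_2E',\xi_1\\
\mathrm g&(3,3)&\text{no }u_2\text{, degenerate}&v_2&\omega=3,\wt z=1&0&u_3,u_2z,z^3&E',z\p_z\\\hline
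\mathrm h&k=1&s=2,\ r=1&u_2,u_3&\wt z=3/2&2&z^2,u_4;\ z^2,u_4,z^3,u_5&E,\xi_1,\xi_2,z\p_z,z^2\p_z\\
\mathrm i&(4,2)&n=2,\ p_{xy}(0)=0&v_1,u_3&&1&u_2;\ u_2^2,u_4&E
\end{array}$
\medskip
\caption{Germs with moduli. In (a)--(g) we have $s=1$; ``no'' refers to linear terms of $\psi$, and ``degenerate'' to its Hessian. The field $\xi_j$ is the generator of weight $j$. In (h), $u_5$ means $Z$ if $m=4$.}\label{tab:fence}
\end{table}

\begin{proof}
Lemma \ref{lem:count} excludes the germs in Table \ref{tab:fence}. Each line lists all the fields counted by $b(e)$, as read from \eqref{eq:weights}, and a larger number of monomials counted by $a(e)$. A small perturbation lets us solve for $x'$. In (b) and (g), the $z$-axis is chosen in the kernel of the Hessian. In (i), take $(x,u_4,Z)$ as coordinates in the target. The hypothesis says that $u_3\circ\gamma$ has no linear term in $x$, and we perturb $\gamma$ so that $u_2\circ\gamma$ has one.

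Next, suppose that $r=0$ or $s=1$. After a perturbation we can take for $x'$ the $s$ parameters of lowest weight. If $r=0$, at least one parameter is left over, because $n\geq2$.

\emph{Case $k=1$, $s\geq2$.} The coordinates $x''$ include those of weights $s+2$, $s+3$ and $s+4$. Linear monomials give $a(3)\geq5$, while $b(3)=4$.

\emph{Case $k=m$, $s\geq2$.} With $\omega=2$, there are two coordinates of each weight $2,\dots,m$. Linear monomials give $a(1)\geq4$ if $s$ is even and $a(1)\geq5$ if $s$ is odd, while $b(1)=3$.

\emph{Case $2\leq k<m$.} If some weight occurs in both $x'$ and $x''$, then $a(0)\geq1>b(0)=0$. Otherwise, $x'$ consists of the coordinates of weight at most $j$, for some $j\leq m-2$. Let $c_i$ be the number of coordinates of weight $i$. Thus $c_0=0$, $c_i=2$ for $2\leq i<k$, and $c_i=1$ for the other $i\leq m$. Then
\[
a(2)\geq c_jc_{j+1}+c_jc_{j+2}+c_{j-1}c_{j+1}.
\]
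This is at least $3$ unless $k=2$ and $s=1$. By \eqref{eq:weights}, $b(2)\leq2$ unless $k=m-1$ or the type is $(4,2)$, in which cases $b(2)\leq3$. If $k=m-1\geq3$, then $a(2)\geq4$ unless $m=4$ and $s=1$. The cases which survive are therefore $s=1$ with $k=2$ or type $(4,3)$, and the surfaces of type $(4,2)$. The latter are exceptional or excluded by (i).

Together with (a)--(g), this proves the proposition when $r=0$ or $s=1$.

Suppose finally that $s\geq2$ and $r\geq1$. Adding a small linear form $\epsilon\ell(z)$ to $\psi_1$ and eliminating $\ell$ lowers both $r$ and $s$ by one. By the cases already treated, we may assume that $s=2$ and $r\geq1$. If $k\geq2$, combine the equations so that $\psi_2$ has no linear term in the first of the $v_i$. One more elimination then leads to (c), (d) or (e). If $k=1$ and $r=1$, we are in (h). If $k=1$ and $r\geq2$, arrange that $\psi_2$ has no linear term in $u_2$, and choose $\ell$ so that the Hessian of $\psi_2$ is degenerate on $\ell=0$. This leads to (b).
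\end{proof}

\subsection{Reduction to boundary singularities}
\begin{lemma}\label{lem:core}
In each row of Table \ref{tab:cores}, $\OO_\BB/(\xi\psi_0:\xi\in\Lift)=\C\{u\}/(u^N)$.
\end{lemma}

\begin{proof}
Set $\lambda(a)=\xi_a\psi_0$ for $a\in K$. We evaluate $\lambda$ on the generators in Proposition \ref{prop:lift}. Write $\Res$ for the sum of the residues in $y$. Comparing coefficients shows that a monic polynomial $H$ of degree $e$ over a $\C$-algebra satisfies $eyH=(y^2+c)H'$ if and only if
\begin{equation}\label{eq:ode}
H=\sum_{2j\leq e}\binom{e/2}{j}c^jy^{e-2j},\qquad\text{with }c^{(e+1)/2}=0\text{ if $e$ is odd}.
\end{equation}

\emph{Rows 1 and 2.} Here $G'=P$ and $K=R$. Up to a constant factor, $\lambda(a)$ is $\Res(a/P)$ in row $1$ and $\Res(ya/P)$ in row $2$. The quotient is thus defined by the condition $P\mid G$ or $P\mid yG$. The first means $(m+1)G=yG'$, so all coordinates vanish. The second means $(m+1)yG=(y^2+c)G'$, and we apply \eqref{eq:ode} with $e=m+1$.

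\emph{Row 3.} The fields $E'$ and $\xi_{G\int P}$ give $v_2$ and $Z$. There are no other relations, since liftable fields are tangent to the double curve $v_2=Z=0$.

\emph{Row 4.} Translate $y$ so that $M=y$. This changes $\xi G$ only by an element of $J_0$. Now $P=y^m+t_1y^{m-1}+\dots+t_m$ with $t_1=-mv_1$, and $\theta_\BB G$ is spanned by $1,y^2,\dots,y^{m+1}$. Up to a constant factor,
\[
\lambda(a)=\Res\frac{a}{y^2P}-\frac{a'(0)}{t_m},
\]
as one checks on $\theta_\BB G$ and on $J_0$. The values on $G,y^2G,\dots,y^{m+1}G$ vanish if and only if $(m+2)G=(y^2+c)P$ for some $c$. This determines $G(0)$ and is otherwise equivalent to $myP=(y^2+c)P'$. The last generator gives $\lambda(P^2)=-t_{m-1}$. By \eqref{eq:ode}, this is zero for even $m$, and a non-zero multiple of $c^{(m-1)/2}$ for odd $m$.

\emph{Row 5.} The Euler field gives $v_1$. Modulo $v_1$, write $P=y^4+ay^2+by+c$ and $M=y^2+v$. Set $r_j=\lambda(\int y^jM)$ and $s_j=\lambda(\int y^jP)$, so that $r_0=r_1=r_2=s_0=0$ and $s_1=1$. Computing $\lambda(\int y^jPM)$ in two ways, and using $\lambda(y^jPM)=0$, we get
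\begin{gather*}
r_{j+4}+ar_{j+2}+br_{j+1}+cr_j=s_{j+2}+vs_j,\\
(j+2)s_{j+1}+jvs_{j-1}+4r_{j+3}+2ar_{j+1}+br_j=0.
\end{gather*}
Hence $r_3=-\frac12$, $s_2=0$, $s_3=-\frac18(a+6v)$ and $s_4=-\frac16b$. It follows that
\[
\lambda(P^2)=8s_3+4a=3(a-2v),\qquad\lambda(yP^2)=9s_4+3b=\tfrac32b.
\]
Modulo these, $s_3=-v$, $r_5=v$, $s_5=\frac15(6v^2-c)$ and $r_7=-\frac32s_5$, which gives
\[
\textstyle\lambda(G\int M)=\frac4{105}(2v^2-5c).
\]
Modulo this as well, $s_5=\frac{28}{25}v^2$ and $s_7=-\frac{34}{25}v^3$, so
\[
\textstyle\lambda(G\int P)=\frac{12}{35}s_7+\frac{22}{15}vs_5+\frac{28}{15}v^2s_3+\frac45v^3=\frac{96}{875}v^3,\qquad\lambda(G\int yP)=Z.
\]
The two remaining generators give relations of weights $5$ and $6$. These follow from the others, since $\C\{v\}/(v^3)$ is zero in those weights.

\emph{Rows 6 and 7.} Write $P=y^3+ay+b$ and $M=Cy+D$. The field attached to $(y^2+\frac23a)PM$ sends $(a,b,C)$ to $(-3b,\frac23a^2,5D)$.

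In row $6$, the fields of weights $0$ and $1$ thus give $a$, $C$ and $5D-3b$. Modulo $(a,C)$,
\[
\textstyle(G\int M)'=(\frac34bDy+Z)M+\frac54D^2yP.
\]
So $\lambda(G\int M)=\frac14D(5D+3b)$, which yields $b^2$. Also $\lambda(G\int yP)=Z$. The other relations have weight at least $6$ and add nothing.

In row $7$, the fields of weights $0$ and $1$ give $b$, $C$ and $5D+\frac23a^2$. Modulo $(b,C)$, the relations of odd weight vanish. The procedure of Proposition \ref{prop:lift}(1) gives the two that remain:
\[
\textstyle\lambda(G\int M)=Z-\frac1{12}a^2D+\frac54D^2,\qquad\lambda(G\int yP)=Z-\frac14a^2D.
\]
Their difference is $\frac14D(5D+\frac23a^2)$, so the quotient is $\C\{a\}$.
\end{proof}

By the lemma, there are homogeneous coordinates $(\psi_0,\dots,\psi_c,u)$ on $\BB$ and homogeneous fields $\eta_i,\eta\in\Lift$ with $\eta_i\psi_0=\psi_i$ and $\eta\psi_0=u^N$. For $i\geq1$, we can assume that $\eta_i$ either has positive weight or is $E'$.

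Suppose that $\psi$ belongs to a row. Flows of multiples of these fields remove, in order of increasing weight, the terms of $\psi-\psi_0$ which lie in $(\psi_0,\dots,\psi_c)$. For each $l$ we obtain
\begin{equation}\label{eq:reduce}
\psi\sim\psi_0+g(u,z)\mod\mm^l,\qquad g(0,z)=\psi(0,z),
\end{equation}
where $g$ depends continuously on a finite jet of $\psi$.

We call two functions $g(u,z)$ \textbf{$N$-equivalent} if they agree modulo $u^N$, up to a unit and a diffeomorphism preserving $u=0$. Set
\[
Q_N(g)=\C\{u,z\}/(g,ug_u,g_z,u^N).
\]

\begin{lemma}\label{lem:red}
For $\psi=\psi_0+g$, setting $\psi_0=\dots=\psi_c=0$ defines a surjection $\NN(\psi)\to Q_N(g)$. If $g$ is $N$-equivalent to a function $g_*$ allowed by Theorem \ref{thm:A}, this is an isomorphism and $\psi$ is $\KV$-equivalent to $\psi_0+g_*$.
\end{lemma}

\begin{proof}
Let $I=(\psi_0,\dots,\psi_c,g,ug_u,g_z,u^N)$. We have $\xi\psi=\xi\psi_0+g_u\,\xi u$, and liftable fields vanish at $0$. Hence $T\psi\subseteq I$.

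For the converse we work in $I/(T\psi+\mm I)$, where $g_z=0$, $\psi_i=-g_u\,\eta_iu$ and $u^N=-g_u\,\eta u$. For $i\geq1$, the functions $\eta_iu$ and $\eta u$ are zero or have weight greater than $w$, so they lie in $(\psi_0,\dots,\psi_c,u^2)$. If $g_u(0)=0$, it follows at once that $u^N=0$ and $\psi_i=0$ for $i\geq1$. If $g_u(0)\neq0$, then $w>d$, so $\eta_iu$ has greater weight than $\psi_i$. The same conclusion follows by descending induction on the weight.

The function $g_*$ is quasihomogeneous. Let $\rho$ be the weight of $u$ when $g_*$ has weight $1$. Transporting the Euler relation to $g$, we obtain
\[
g=\rho\,ug_u,\qquad\psi_0+g=0,\qquad d\cdot\psi_0+w\,ug_u=0,
\]
where the last relation comes from $E$. We have $\rho\neq w/d$. Indeed, $\rho=1/j\neq2/3$ in rows $2$ and $7$, and $\rho\leq1<w/d$ in the others. Thus all generators of $I$ vanish, and $T\psi=I$ by Nakayama's lemma.

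Finally, join $g$ to $g_*$ by a path $g_t$ in their $N$-equivalence class. Then $\dot g_t\in T(\psi_0+g_t)$ and the codimension is constant, so the path is trivial.
\end{proof}

\begin{lemma}\label{lem:boundary}
Suppose that $g(0)=0$, $g_z(0)=0$ and $\dim Q_N(g)<\infty$. Then one of the following holds:
\begin{enumerate}
\item $g$ is $N$-equivalent to a function in Table \ref{tab:g};
\item arbitrarily close to $g$, there is a family $g_t$ with $\p_tg_t\neq0$ in $Q_N(g_t)$.
\end{enumerate}
The first condition is open among the functions with $g(0)=0$ and $g_z(0)=0$.
\end{lemma}

\begin{proof}
If $N=1$ or $g_u(0)\neq0$, this is the classification of simple functions, applied to $g(0,z)$. Otherwise we follow Arnold \cite{Arnold78} and split off the Morse variables.

If no variable $z$ remains, we get $B_j$. If two or more remain, $g$ deforms to functions with principal part $z_1^3+z_2^3+u(z_1+tz_2)$. If exactly one remains, let $a\geq3$ be the order of $g(0,z)$. If the term $uz$ occurs, we get $C_a$. Assume it does not.
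\begin{itemize}
\item If $N=2$, write $g=z^a+ug_1(z)$. We can change $g_1$ by multiples of $z^{a-1}$ and absorb a unit in $u$. This gives $C_{a,b}$.
\item If $N\geq3$ and $a\geq4$, then $g$ deforms to functions with principal part $z^4+tuz^2+u^2$.
\item If $N\geq3$ and $a=3$, write $g=z^3+\alpha(u)z+\beta(u)$ with $\alpha,\beta\in(u^2)$. If $\ord\beta=2$, we get $F_4$. If not, we get $F_5$ or $F_6$ when $N=3$, while for $N\geq4$ the germ deforms to functions with principal part $z^3+tu^2z+u^3$.
\end{itemize}
The three families are Arnold's unimodal classes $L_6$, $K_{4,2}$ and $F_{1,0}$. In each case $u^N$ has greater weight than the principal part, so the coefficient of $t$ is non-zero in $Q_N$ for general $t$.

Openness at the classes $A$, $B$, $C$, $D$, $E$ and $F_4$ is Arnold's theorem. At $C_{a,b}$, $F_5$ and $F_6$ it follows from the cases above, since the corank and the Milnor number of $g(0,z)$ are upper semicontinuous.
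\end{proof}

\subsection{Nearby germs}
\begin{lemma}\label{lem:near}
Let $\psi$ belong to a row of Table \ref{tab:cores}. If $k=1$, assume it is one of the normal forms in Theorem \ref{thm:A}. In any unfolding $\psi_t$, the singular germs of $f_{\psi_t}$ near the origin whose type is not $(m,k)$ are stable, with one exception: in row $2$, the germ $A_1$ of row $1$ and type $(m-1,1)$ may occur.
\end{lemma}

\begin{proof}
A germ of type $(i,j)$ is stable if $\psi_t$, $P',\dots,P^{(i-1)}$ and $M,\dots,M^{(j-2)}$ have independent differentials on $S\times\C^r$. It is enough that this holds at the origin for $t=0$. There, up to constant factors, the differentials of the derivatives of $P$ and $M$ are those of distinct parameters, with two exceptions. These are $dP^{(m-1)}=dy$ and, when $k<m$, $dM^{(k-2)}=(k-1)dy+dv_1$.

If $k\geq2$, then $d\psi$ involves the first of the $v_i$. This parameter appears in the other differentials only when $j=k$. If $j=k$ and $i<m$, then $k<m$ and $dy$ appears only in $dM^{(k-2)}$. So independence holds whenever $(i,j)\neq(m,k)$.

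Let $k=1$, so that $d\psi=du_d$. The same test succeeds for $i\leq m-d$. For $i=m-d+1$, consider the manifold $\Sigma=\{P'=\dots=P^{(i-1)}=0\}$, with coordinates $(y,u_2,\dots,u_{d-1},z)$. Differentiating its equations shows that the $y$-derivative along $\Sigma$ of the polynomial $P(\tau)$ is
\[
-P^{(i)}(y)\,(\tau-y)^{i-1}/(i-1)!.
\]
Hence $\p_y(\psi_t|_\Sigma)$ is a unit times $P^{(i)}$, and the points of multiplicity exactly $i$ are stable.

There remain the points of multiplicity $m-1$ in row $2$. In that row,
\[
\psi|_\Sigma=-\tbinom m3y^3-(m-2)u_2y+u_2^j+\textstyle\sum z_l^2
\]
is a Morse function, so the singularities of $\Sigma_{m-2,1}$ stay Morse in the unfolding. An unstable germ of type $(m-1,1)$ in the unfolding is given by a single equation $\psi'$, since $\psi_t$ is the only equation that can fail to be independent. Its space $\Sigma_{m-2,1}$ is obtained by substituting in $\psi'$ a non-zero multiple of $y^2$ for $u_2$, and multiples of $y^3$ for the other coordinates of $\BB$. The result is Morse only if $\psi'$ belongs to row $1$ and has non-degenerate Hessian. By \eqref{eq:reduce}, Lemma \ref{lem:red} and finite determinacy, the germ is $A_1$.
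\end{proof}

In particular, $f_\psi$ satisfies $(*)$ whenever $\psi$ belongs to a row and $\psi(0,z)$ has an isolated critical point.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The codimensions follow from Lemmas \ref{lem:normal} and \ref{lem:red}.

Let $f$ be simple, unstable and not exceptional. By Propositions \ref{prop:induce} and \ref{prop:fence}, we may assume that $f=f_\psi$ with $\psi$ in one of the rows. Let $c$ bound the finite codimensions of the classes near $f$, and apply \eqref{eq:reduce} with $l$ large. After adding general terms of order $l$ to $g$, we may assume that $Q_N(g)$ has finite dimension. The frontal $f_{\psi_0+g}$ is still simple, and its class is one of those near $f$.

By Lemmas \ref{lem:open}, \ref{lem:normal} and \ref{lem:red}, the second alternative of Lemma \ref{lem:boundary} is impossible. So $g$ is $N$-equivalent to a function in Table \ref{tab:g}. In rows $2$ and $7$ this function is some $B_j$, because $g_u(0)=0$ and the Hessian is non-degenerate. Its codimension is at most $c$, so finite determinacy and Lemma \ref{lem:red} bring $\psi$ to the normal form.

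Conversely, the stable germs are simple, since the independence of differentials which characterises them is an open condition on jets. Let $f=f_\psi$ be a normal form in (2). The construction of Proposition \ref{prop:induce} returns the given presentation of $f$, so every frontal unfolding comes from some $\psi_t$. Lemma \ref{lem:near} describes the germs of other types. An unstable germ of type $(m,k)$ lies over a point $(0,z)$, and its equation is close to $\psi$. There are two possibilities:
\begin{itemize}
\item It belongs to the same row. By \eqref{eq:reduce} and Lemmas \ref{lem:red} and \ref{lem:boundary}, it is in the list and its codimension is at most that of $f$.
\item The germ $\psi$ is in row $2$ or $7$ and a linear term in $u_2$ has appeared. The new germ is then in row $1$ or $6$ with non-degenerate Hessian, so it is $A_1$ or $B_2$.
\end{itemize}
Thus there is a finite set of classes, all of finite codimension, which contains the germs near the origin in every unfolding of $f$.

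Now let $f'$ be a frontal whose lift has its $l$-jet close to that of $f$. Adding small polynomials to the functions $p$, $\mu$ and $q(x,0)$ of $f$, we obtain a frontal $f''$ whose data have the same $l$-jets as those of the prenormal form of $f'$. It lies in a fixed unfolding of $f$, hence in one of the above classes. For large $l$, Proposition \ref{prop:induce} and finite determinacy give $f'\sim f''$. So $f$ is simple.

The type, the codimension and the space $\Sigma_{m,k}\cong\{g(0,z)=0\}$ distinguish all the normal forms, except for the germs $B_2$ in rows $6$ and $7$. For these two, the module $\F(f)/T\A_ef$ defines a subscheme of length $2$ in the target. Its tangent line lies in the image $\{du_3=dZ=0\}$ of $df(0)$ in row $7$, but not in row $6$.
\end{proof}

\section{Simple frontal surfaces}
We now take $n=2$ and allow any corank.

\begin{theorem}\label{thm:B}
A singular frontal $f\colon(\C^2,0)\to(\C^3,0)$ is simple if and only if it is $\A$-equivalent to one of the germs in Table \ref{tab:surf}. These germs are pairwise inequivalent.
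\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
$\begin{array}{l|l|c|l}
\text{Name}&\text{Parametrisation}&\text{Codimension}&\text{Notes}\\\hline\hline
\text{Cuspidal edge}&(x,y^2,y^3)&0&\\
\text{Swallowtail}&(x,y^3+xy,3y^4+2xy^2)&0&\\
\text{Folded umbrella}&(x,y^2,xy^3)&0&\\\hline
\check S_j&(x,y^2,y^5+x^{j+1}y^3)&j&j\geq1\\
\check B_j&(x,y^2,x^2y^3+y^{2j+3})&j&j\geq2\\
\check C_j&(x,y^2,xy^5+x^jy^3)&j&j\geq3\\
\check F_4&(x,y^2,y^7+x^3y^3)&4&\\\hline
4_1^j&(x,y^3+x^jy,3y^4+2x^jy^2)&j-1&j\geq2\\
5_1&(x,y^4+xy,8y^5+5xy^2)&1&\\
5_2&(x,y^4+xy^2+x^2y,24y^5+20xy^3+15x^2y^2)&2&\\
5_3&(x,y^4+xy^2,6y^5+5xy^3)&3&\\\hline
\check P&(x,y^3+xy,9y^5+5xy^3)&1&\\
\check H_j&(x,y^4+xy,2y^6+xy^3+x^{j-2}(16y^7+7xy^4))&j&j\geq2\\\hline
D_4&(x^2,y^2,x^3+y^3)&1&\\
R_2&(x^2+y^3,y^2,x^3+y^5)&2&\\
R_3&(x^2+y^3,y^2,x^3+y^7)&3&\\
R_4&(x^2+y^3,y^2,x^3)&4&
\end{array}$
\medskip
\caption{The simple frontal surfaces. The names of the folds follow \cite{MNO}, and those of the corank $1$ wavefronts follow \cite{MT}.}\label{tab:surf}
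\end{table}

The entries down to $\check P$ are the case $n=2$ of Theorem \ref{thm:A}. It remains to study the exceptional surfaces and the germs of corank $2$.

\subsection{Frontals with a quasihomogeneous principal part}
If $d\tilde f(0)\neq0$, we may assume that either $X_1$ or $\nu_1$ is the source coordinate $x$. Set $U=W$ in the first case and $U=W-xX_1$ in the second. In both cases $U_y=\nu_2\,\p_yX_2$, and in the second $X_1=\nu_2\,\p_xX_2-U_x$. The frontal is thus determined by the \textbf{free data} $X_2$, $\nu_2$ and $U_0=U(x,0)$. A variation of these has generating function $h=\dot U-\nu_2\dot X_2$, so
\begin{equation}\label{eq:free}
h_y=\dot\nu_2\,\p_yX_2-\dot X_2\,\p_y\nu_2,\qquad\text{with }h(x,0)\text{ arbitrary}.
\end{equation}
Let $\ell(f)$ be the colength of the ramification ideal of $\tilde f$, which here is $(\p_yX_2,\p_y\nu_2)$. If it is finite, Lemma \ref{lem:gen} and \eqref{eq:free} give
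\begin{equation}\label{eq:codim}
\codim_{\F_e}f=\dim\OO_2/T(f)-\ell(f).
\end{equation}

We say that $f$ has \textbf{principal part} $f_0$ if $f_0$ is quasihomogeneous and each component of $\tilde f$ equals that of $\tilde f_0$ plus terms of greater weight. The difference in weight is again called the excess.

\begin{proposition}\label{prop:sqh}
\begin{enumerate}
\item A frontal with principal part $(x^2,y^2,x^3+y^3)$, for the weights $(1,1)$, is equivalent to $D_4$.
\item A frontal with principal part $(x^2+y^3,y^2,x^3)$, for the weights $(3,2)$, is equivalent to $R_2$, $R_3$ or $R_4$.
\item A frontal with principal part $(x,y^4+xy,2y^6+xy^3)$, for the weights $(3,1)$, is either equivalent to some $\check H_j$, or is not simple and has $\dim\OO_2/T(f)=\infty$.
\end{enumerate}
The codimensions are those in Table \ref{tab:surf}.
\end{proposition}

\begin{proof}
We first compute $\OO_2/T(f_0)$, using that $\OO_2$ is free of rank $4$ over $\C\{X_1,X_2\}$.

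In (1), $T(f_0)$ is generated by $1,x,y$, and the quotient is spanned by $xy$.

In (2), it is generated by $1,x,xy$. It therefore consists of the functions odd in $x$, together with $\C\{X_1,X_2\}+x^4\C\{x^2,y\}$. Since $x^2=X_1-X_2y$, the quotient is
\[
\C\{X_1,X_2\}/(X_1X_2,X_1^2+X_2^3)\cdot y.
\]
It has a basis of weights $2,6,8,10,14$, and the last two elements are $y^5$ and $y^7$.

In (3), $T(f_0)$ is generated by $1,y^2,y^3$. In the basis $1,y,y^2,y^3$, the coefficients of $y$ in $W$, $Wy^2$ and $Wy^3$ are $0$, $-3xX_2$ and $2X_2^2$. Higher powers of $W$ give coefficients of weight at least $11$ and prime to $3$, and these lie in $(xX_2,X_2^2)$. The quotient thus has the basis $X_2y$ and $x^iy$, $i\geq0$. The class of $16y^7+7xy^4$ is $9x^2y$.

In each case, the part of the quotient of weight greater than $\wt W$ has a basis of the form $\kappa_i=\sigma^i\kappa_0$, where $\sigma$ is a component of $X$ and $f_0+(0,0,\kappa_i)$ is a frontal. This basis is empty in (1). In (2), $\kappa_0=y^5$, $\sigma=y^2$ and $i\leq1$. In (3), $\kappa_0=16y^7+7xy^4$ and $\sigma=x$.

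The terms of least excess $e$ in $\tilde f-\tilde f_0$ form an infinitesimal integral deformation of $\tilde f_0$. By Lemma \ref{lem:gen}, flows of weight $e$ in the source and target replace them by zero or by a multiple of the deformation given by some $\kappa_i$. We repeat this until a non-zero multiple appears, and rescale it to $1$.

Now join $f$ to $f_0+(0,0,\kappa_i)$ by interpolating the free data linearly. All members $f_t$ of this path agree up to and including excess $e$. The generating function of the Euler field of the target is a non-zero multiple of $\kappa_i$ plus terms of greater weight. Its multiples by powers of $\sigma$ account for the later $\kappa_j$. Hence, by Krull's theorem, the target fields of non-negative weight generate all functions of weight at least $\wt\kappa_i$, and they do so locally holomorphically in $t$. By Lemma \ref{lem:gen} and the Thom--Levine method, the path is trivial.

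If no $\kappa_i$ appears, the same argument gives $f\sim f_0$ in (1) and (2). In (3), $f$ is then equivalent to $f_0$ up to any finite order. So $\OO_2/T(f)$ has infinite dimension, and every neighbourhood of $f$ meets $\check H_j$ for all large $j$.

Finally, the target fields of negative weight have linearly independent generating functions for $f_0$. These are $1,x,y^2,xy,X_1,xy^2$ in (2) and $1,y^2,y^3,x,X_2,xy^2$ in (3). Modulo weight $\wt\kappa_i$ and above, the other fields have the same generating functions for $f_0$ as for the normal form. Hence $\dim\OO_2/T(f)$ is the number of basis elements of weight less than $\wt\kappa_i$. The codimensions follow from \eqref{eq:codim}, with $\ell=0$ in (1) and $\ell=1$ in (2) and (3).
\end{proof}

After subtracting $p(x,0)$ and $q(x,0)$ and rescaling, every exceptional surface has the principal part in (3). So the simple exceptional surfaces are among the $\check H_j$.

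\subsection{Germs of corank 2}
\begin{proposition}\label{prop:cork2}
A simple frontal surface of corank $2$ with $d\tilde f(0)\neq0$ is equivalent to $D_4$, $R_2$, $R_3$ or $R_4$.
\end{proposition}

\begin{proof}
We shall use the following count three times. Suppose that $f$ lies in a weighted linear space of free data whose variations give all generating functions of weight at least $\wt W$. If $f$ is simple, Lemma \ref{lem:open} shows that these functions lie in $T(f)$ for a general member. Now $T(f)$ is spanned by the products of $1$, $\nu_1$ or $\nu_2$ with monomials in $X_1,X_2,W$. Suppose that the products of weight less than $\wt W$ have independent initial forms. Then each interval of weights starting at $\wt W$ must contain at least as many products as monomials in $x,y$.

If $f$ is a wavefront, we can take $\nu=(x,y)$. Then $f=(H_x,H_y,xH_x+yH_y-H)$, with $H\in\mm^3$ arbitrary. If the cubic part of $H$ is non-degenerate, Proposition \ref{prop:sqh} gives $D_4$. If not, we may assume that $H$ has weight at least $8$ for the weights $(3,2)$, so that $(X_1,X_2,W)$ has weights $(5,6,8)$. The products of weight less than $8$ have distinct weights. In weights $8$ to $12$ there are $10$ products and $11$ monomials, so $f$ is not simple.

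If $f$ is not a wavefront, we can take $\nu_1=x$, with $X_2,\nu_2\in\mm^2$ and $U_0\in\mm^3$. There are three degenerate cases.

(a) \emph{$X_2$ has no term $y^2$.} For the weights $(3,2)$, the components $(X_1,X_2,W,\nu_1,\nu_2)$ have weights at least $(6,5,9,3,4)$. For general such data, \eqref{eq:free} gives all functions of weight at least $9$, and the products of lower weight have distinct weights. In weights $9$ to $12$ there are $8$ products and $9$ monomials, so $f$ is not simple.

(b) \emph{$U_0\in\mm^4$.} The same components have orders at least $(3,2,4,1,2)$. For general such data, \eqref{eq:free} gives all of $\mm^4$, and $1,x,X_2,\nu_2,xX_2,X_1$ have independent initial forms. In degree $4$ there are $4$ products and $5$ monomials, so $f$ is not simple.

Outside case (a), we remove the term $y^2$ from $\nu_2$ by subtracting a multiple of $X_2^2$ from $W$.

(c) \emph{$\nu_2$ has no term $xy$.} Then $X_1$ and $\nu_2$ lie in $\C x^2+\mm^3$. For $t\neq0$, the frontal
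\[
(X_1+t\nu_2,\ X_2+t\nu_1,\ W+t\nu_1\nu_2)
\]
has corank $1$, is not a wavefront, and has $\Delta\in\mm^2$. By Theorem \ref{thm:A}, a simple surface of corank $1$ which is not a wavefront has a smooth singular curve. So $f$ is not simple.

In the remaining case, for the weights $(3,2)$, the initial forms of $X_2$, $\nu_2$ and $U_0$ are non-zero multiples of $y^2$, $xy$ and $x^3$. After rescaling, $f$ has the principal part in Proposition \ref{prop:sqh}(2).
\end{proof}

When $d\tilde f(0)=0$, there are no free data. We use instead the fact that the frontal condition is linear in $W$ once $X$ is fixed. Let
\[
\mathcal R=\{h\in\OO_2:dh\in\OO_2\,dX_1+\OO_2\,dX_2\}
\]
be Ishikawa's ramification module of $X$. For $h\in\mathcal R$, we write $\nabla h$ for the pair of coefficients of $dh$.

\begin{proposition}\label{prop:int2}
A frontal surface with $d\tilde f(0)=0$ is not simple.
\end{proposition}

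\begin{proof}
Suppose otherwise. Among the simple frontals with $d\tilde f(0)=0$, choose one for which $m=\dim\OO_2/(X_1,X_2)$ is least. Then $m\geq4$.

\emph{Case $m=4$.} We may assume that $X$ has initial forms $(x^2,y^2)$. Modulo $x\,dx$ and $y\,dy$, every homogeneous $1$-form with coefficients of degree at least $2$ is exact. Solving order by order, and using flatness of the completion, we find elements of $\mathcal R$ with initial forms $x^3$ and $y^3$. Hence every form in
\[
\Lambda=\C\{x^5,x^3y^2,x^2y^3,y^5\}\quad\text{(the linear span)}
\]
is the initial form of an element of $\mathcal R$.

After subtracting a quadratic form in $X$, we have $W\in\mm^5$ with quintic part in $\Lambda$, and we can perturb this part to a general one. By Lemma \ref{lem:open}, $\Lambda\subseteq T(f)+\mm^6$. The initial forms of $1$, $X_i$, $\nu_j$ and $X_iX_j$ are independent, and $5W\equiv2(X_1\nu_1+X_2\nu_2)$ modulo $\mm^6$. So $\Lambda$ must equal the span of the initial forms of the four products $X_i\nu_j$. But $X_2\nu_1$ has a term $xy^4$, which is a contradiction.

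\emph{Case $m\geq5$.} For a symmetric matrix $A$, the germ $(X+A\nu,W+\frac12\nu^tA\nu)$ is a frontal whose lift has zero differential at $0$. A general Lagrangian plane in $\C^4$ meets a given two-dimensional cone only at $0$. Hence, for general $A$, the pair $X+A\nu$ generates a reduction of the ideal $(X,\nu)$. By the minimality of $m$, the ideals $(X)$ and $(X,\nu)$ have the same multiplicity. By Rees' theorem (see \cite{HS}), $\nu_1$ and $\nu_2$ are integral over $(X)$.

Let $h\in\mathcal R$ be small, with $h(0)=0$ and $\nabla h(0)=0$. Then $(X,W+h)$ is simple and has corank $2$. It is none of the germs in Proposition \ref{prop:cork2}, since for those $X$ has multiplicity $4$. So its lift has zero differential at $0$, and the previous paragraph applies to it as well.

Take for $X_1$ a general member of the pencil. Let $Y$ be the reduced curve $X_1=0$, with invariants $\delta_Y$ and $\mu_Y$ and with $\beta$ branches. Set $\Gamma=\overline\OO_Y/(X_2^3)$, where $\overline\OO_Y$ is the normalisation. By Lemma \ref{lem:open}, after replacing $W$ by a general $W+h$, the image of $\mathcal R$ in $\Gamma$ lies in that of $T(f)$. On $Y$ we have $\nu_i\in X_2\overline\OO_Y$ and $dW=\nu_2\,dX_2$, so $W\in X_2^2\overline\OO_Y$. The image of $T(f)$ is therefore spanned by the eight functions
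\[
1,\quad X_2,\quad X_2^2,\quad W,\quad\nu_1,\quad\nu_2,\quad X_2\nu_1,\quad X_2\nu_2.
\]

On the other hand, $d$ embeds $\OO_2/\mathcal R$ in $\Omega^1/(dX_1,dX_2)$ as a $\C\{X_1\}$-module. The latter module has $\dim\OO_2/(X_1,\Delta)=\mu_Y+m-1$ generators, by the L\^e--Greuel formula. Since $\C\{X_1\}$ is a principal ideal domain, $\OO_2/\mathcal R$ needs no more. The image of $\OO_2$ in $\Gamma$ has dimension at least $3m-\delta_Y$, so the image of $\mathcal R$ has dimension at least
\[
3m-\delta_Y-(\mu_Y+m-1)=\beta+\sum_i\frac{m_i(m_i+3)}2.
\]
Here the $m_i$ are the multiplicities of the base points of the pencil, including the infinitely near ones. We have used $m=\sum m_i^2$, $2\delta_Y=\sum m_i(m_i-1)$ and $\mu_Y=2\delta_Y-\beta+1$.

We have $m_1\geq2$ and $m\geq5$. If the multiplicities are $(2,1)$, then $\beta=2$ and the bound is $9$. In all other cases it is at least $10$. This contradicts the upper bound $8$.
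\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A} and Propositions \ref{prop:sqh}, \ref{prop:cork2} and \ref{prop:int2}, every simple singular surface is in the table. The germs $\check H_j$, $D_4$ and $R_j$ are distinguished from each other and from the rest by corank, type and codimension. It remains to prove that they are simple.

For a suitable $c$, each of them satisfies the following conditions, which are open in a jet space:
\begin{itemize}
\item $f$ has multiplicity at most $4$, and $\ell(f)\leq1$;
\item the curve $\Delta=0$ is smooth or has a node;
\item $\dim\OO_2/T(f)\leq c$.
\end{itemize}
We show that only finitely many classes of singular frontals satisfy them.

Let $f$ be a wavefront of corank $1$. If $m=2$, it is a cuspidal edge. If $m=3$, then $\Delta=3y^2+u_2(x)$ with $\ord u_2\leq2$, so $f$ is a swallowtail or $4_1^2$. If $m=4$, then $\Delta=4y^3+2u_2(x)y+u_3(x)$, and $u_2$ or $u_3$ has order $1$. Hence $s=1$ and $r=0$, and $\psi$ belongs to row $1$ or $2$. Since $N$ is finite there, \eqref{eq:reduce} and Lemma \ref{lem:red} give $5_1$, $5_2$ or $5_3$.

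If $f$ has corank $1$ and is not a wavefront, then $(p_y,\mu_y)=\mm$. For $m=2$, this gives the folded umbrella. For $m\geq3$, it forces $p_{xy}(0)\neq0$ and $k=2$. So $f$ is $\check P$, or $\check H_j$ with $j<c$.

If $f$ has corank $2$, then $\ell(f)\leq1$ gives $d\tilde f(0)\neq0$. In the proof of Proposition \ref{prop:cork2}, the condition on $\Delta$ excludes degenerate cubics and cases (a) and (b), while $\ell(f)\leq1$ excludes case (c). So $f$ is $D_4$, $R_2$, $R_3$ or $R_4$.
\end{proof}

\begin{remark}
Frontalisation in the sense of \cite{MNO} is not defined for Mond's series $H_k$, which is not of fold type. The series $\check H_j$ takes its place. Both series perturb a quasihomogeneous germ with a curve of triple points, namely $(x,y^3,xy)$ and $(x,y^4+xy,2y^6+xy^3)$, and both have one member in each codimension $j\geq2$.
\end{remark}

We have not treated multigerms, real forms, or germs of corank at least $2$ in dimension $n\geq3$. The classification of simple frontals in these cases is left open.

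\end{document}
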